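\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{eucal}
\usepackage[colorlinks=true,linktocpage=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\simp}{\boldsymbol{\Delta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dop}{\simp^{\op}}
\newcommand{\Dinj}{\simp_{\mathrm{inj}}}
\newcommand{\Dinjop}{\simp^{\op}_{\mathrm{inj}}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Catnu}{\Cat_{\mathrm{nu}}}
\newcommand{\Catqu}{\Cat_{\mathrm{qu}}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Segnu}{\Seg_{\mathrm{nu}}}
\newcommand{\Segqu}{\Seg_{\mathrm{qu}}}
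\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\isoto}{\xrightarrow{\sim}}

\title{Semicategories, Idempotents, and Segal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Haugseng's theorem that $n$-fold Segal
  objects, in spaces or in any $\infty$-category with finite limits,
  are equivalent to their quasi-unital counterparts. The degeneracies
  are obtained all at once from a right Kan extension. The proof does
  not use Lurie's theorem on quasi-unital algebras, and it involves no
  $\infty$-operads, model structures, or horn filling.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Every semicategory $X$ gives rise to a category, its \emph{Karoubi
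  envelope}. The objects are the idempotents of $X$, and a morphism
$e \to e'$ is a morphism $f$ of $X$ with $e'fe = f$. This construction
is well known to be right adjoint to forgetting identities
(cf.~\cite{Hayashi}). If composing with an idempotent on either side
is bijective, then that idempotent is an identity. So when $X$ has
identities, we recover it as the full subcategory of the envelope
spanned by these invertible idempotents.

In a higher category the identities come with infinitely many
coherences, and recovering them has taken considerably more work.
Lurie \cite[\S 5.4.3]{HA} treated associative algebras, and Harpaz
\cite{Harpaz} complete Segal spaces. Steimle \cite{Steimle}
constructed degeneracies for quasicategories and Segal spaces by
inductive horn filling, and Tanaka \cite{Tanaka} dealt with functors
between quasicategories. Building on these results, Oldervoll
\cite{Oldervoll} has recently extended the theory to inner Kan
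spaces. For arbitrary Segal objects the result is due to Haugseng
\cite[Theorems 1.1 and 4.14, Corollaries 4.15 and 4.17]{Haugseng},
whose definitions we recall in \S\ref{sec:qu}:

\begin{thm}[Haugseng]\label{main}
  For every $\infty$-category $\cC$ with finite limits and every
  $n \geq 1$, forgetting degeneracies gives equivalences
  \[ \Cat^{n}(\cC) \isoto \Catqu^{n}(\cC), \qquad
    \Seg^{n}(\cC) \isoto \Segqu^{n}(\cC) \]
  from $n$-uple category objects and $n$-fold Segal objects onto the
  quasi-unital subcategories of $\Catnu^{n}(\cC)$ and
  $\Segnu^{n}(\cC)$.
\end{thm}

The only proof we know of in this generality is the one in
\cite{Haugseng}. It identifies category objects with algebras in a
double $\infty$-category of spans, and then applies Lurie's theorem
in each fibre of a cartesian fibration. Our purpose is to show that
the argument with the Karoubi envelope proves the theorem directly,
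with neither of these ingredients. (The description by spans is of
independent interest, and we do not reprove it.) In \S\ref{sec:qu} we
use the Yoneda embedding to reduce Theorem~\ref{main} to the following
statement about spaces, where $j^{*}$ forgets degeneracies and a
morphism is \emph{invertible} if composing with it on either side is
an equivalence.

\begin{thm}\label{spaces}\
  \begin{enumerate}[(i)]
  \item If every object of a non-unital Segal space $X$ is the source
    of an invertible morphism, then $X \simeq j^{*}Y$ for a Segal
    space $Y$.
  \item For Segal spaces $Y$ and $Z$, the map
    $\Map(Y,Z) \to \Map(j^{*}Y,j^{*}Z)$ is an equivalence onto the
    components of those maps that take identities to invertible
    morphisms.
  \end{enumerate}
\end{thm}

We prove this in \S\ref{sec:kan}. The role of the Karoubi envelope is
played by the right Kan extension $j_{*}X$, and we show that the part
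of it spanned by the invertible idempotents maps to $X$ by an
equivalence.

The closest earlier argument is that of Harpaz \cite{Harpaz}. From it
we take the use of invertible morphisms in place of identities, the
use of (a variant of) $j_{*}$, and the computation of $j_{*}$ by a
limit over surjections. Harpaz works with model structures on marked
semisimplicial spaces, and his comparison requires completeness, which
makes the diagram in this limit essentially constant. What we add is
that without completeness the diagram is still \emph{fibrewise}
constant. This observation reduces the problem to degree $0$
(Proposition~\ref{counit}), and applied to a slice it also settles
degree $0$ (Proposition~\ref{objects}).

\section{Preliminaries}\label{sec:prelim}
Here we fix our terminology and prove two small lemmas, each of which
will be used twice.

\begin{notation}
  We write $\cS$ for the $\infty$-category of spaces; a
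  \emph{subspace} is a union of components. Let
  $\Dinj \subseteq \simp$ be the subcategory of injective maps and
  $j \colon \Dinjop \to \Dop$ the inclusion. For
  $\bk = ([k_{0}],\ldots,[k_{n}]) \in \Dinj^{n+1}$ we write
  \[ [\bk] := [k_{0}] \star \cdots \star [k_{n}] \]
  for the ordered set obtained by concatenating the \emph{blocks}
  $[k_{i}]$. The natural injections
  $[k] \to [k] \star [0] \leftarrow [0]$ show that $\Dinj$ is weakly
  contractible, and hence so are its powers.
\end{notation}

\begin{remark}
  Beyond the basic properties of limits and adjunctions, we use three
  general facts from \cite{HTT}:
  \begin{itemize}
  \item Restriction of presheaves along a functor
    $q \colon I \to J$ of small categories has a right adjoint, given
    by $(q_{*}F)(b) \simeq \lim_{q(a) \to b} F(a)$ (\S 4.3.3).
  \item If $I \times_{J} J_{b/}$ is weakly contractible for all
    $b \in J$, then restriction along $q$ does not change the limit
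    of a presheaf (Quillen's Theorem A; 4.1.3.1 and 4.1.1.8).
  \item The Yoneda embedding is fully faithful and preserves limits
    (5.1.3.1 and 5.1.3.2).
  \end{itemize}
\end{remark}

\begin{defn}
  Suppose $\cC$ has finite limits. A simplicial or semisimplicial
  object $X$ of $\cC$ satisfies the \emph{Segal condition} if
  $X_{k} \isoto X_{1} \times_{X_{0}} \cdots \times_{X_{0}} X_{1}$ for
  all $k \geq 2$. Such objects form the full subcategories
  \[ \Cat(\cC) \subseteq \Fun(\Dop,\cC), \qquad
    \Catnu(\cC) \subseteq \Fun(\Dinjop,\cC) \]
  of \emph{category objects} and \emph{non-unital category objects}.
  For $\cC = \cS$ they are called (\emph{non-unital}) \emph{Segal
    spaces}. Note that $j^{*}$ detects both equivalences and the Segal
  condition.
\end{defn}

\begin{defn}
  Let $X$ be a non-unital Segal space. For objects $x,y \in X_{0}$,
  the space $X(x,y)$ of morphisms $x \to y$ is the fibre of
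  $(d_{1},d_{0}) \colon X_{1} \to X_{0} \times X_{0}$. Morphisms are
  composed by
  $X_{1} \times_{X_{0}} X_{1} \simeq X_{2} \xrightarrow{d_{1}} X_{1}$.
  We call $f \colon x \to y$ \emph{invertible} if the composition maps
  \[ f_{*} \colon X(w,x) \to X(w,y), \qquad
    f^{*} \colon X(y,w) \to X(x,w) \]
  are equivalences for all $w$. Let $X^{\inv}_{k} \subseteq X_{k}$ be
  the subspace of simplices all of whose edges are invertible; thus
  $X^{\inv}_{0} = X_{0}$.
\end{defn}

\begin{remark}\label{twoofthree}
  The Segal condition in degree $3$ gives
  $(g \circ f)_{*} \simeq g_{*}f_{*}$ and
  $(g \circ f)^{*} \simeq f^{*}g^{*}$. So if two of $f$, $g$ and
  $g \circ f$ are invertible, then so is the third. It follows that
  $X^{\inv}$ is a non-unital Segal space, and that for invertible $f$
  the maps $f_{*}$ and $f^{*}$ restrict to equivalences between the
  morphism spaces of $X^{\inv}$. That is, every morphism of $X^{\inv}$
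  is invertible in $X^{\inv}$. In a Segal space, composition with an
  identity $s_{0}x$ is homotopic to the identity map, so $s_{0}x$ is
  invertible.
\end{remark}

\begin{lemma}\label{faces}
  Let $X$ be a non-unital Segal space, and consider the restriction to
  the blocks,
  \[ p_{\bk} \colon X([\bk]) \to X_{k_{0}} \times \cdots \times
    X_{k_{n}}, \]
  which is natural in $\bk \in \Dinj^{n+1}$. If
  $\sigma = (\sigma_{0},\ldots,\sigma_{n})$ with
  $\sigma_{i} \in X^{\inv}_{k_{i}}$, then every
  $\theta \colon \bk' \to \bk$ induces an equivalence from the fibre
  of $p_{\bk}$ at $\sigma$ to the fibre of $p_{\bk'}$ at
  $\theta^{*}\sigma$.
\end{lemma}
\begin{proof}
  Let $a_{i}$ and $b_{i}$ be the first and last vertices of
  $\sigma_{i}$. By the Segal condition, taking the $n$ edges that
  connect consecutive blocks identifies the fibre at $\sigma$ with
  $\prod_{i=1}^{n} X(b_{i-1},a_{i})$. We may assume that $\theta$
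  omits a single vertex, necessarily from a block with at least two
  vertices. If this vertex does not lie on a connecting edge, the map
  on fibres is the identity. Otherwise it changes exactly one factor
  $X(b_{i-1},a_{i})$, by composing with the last edge of
  $\sigma_{i-1}$ or with the first edge of $\sigma_{i}$. That edge is
  invertible.
\end{proof}

\begin{lemma}\label{fibres}
  Let $K$ be a small weakly contractible category,
  $p \colon A \to B$ a map in $\Fun(K,\cS)$, and $b = (b_{k})$ a point
  of $\lim B$. Let $F_{k}$ be the fibre of $p_{k}$ at $b_{k}$. If
  every $k \to l$ in $K$ induces an equivalence $F_{k} \to F_{l}$,
  then the fibre of $\lim A \to \lim B$ at $b$ maps by an equivalence
  to each $F_{k}$.
\end{lemma}
\begin{proof}
  Limits commute with fibres, so this fibre is $\lim F$. The functor
  $F$ inverts all morphisms, so it factors through the classifying
  space of $K$, over which its limit can be computed. This space is
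  contractible.
\end{proof}

\section{Degeneracies from Invertible Idempotents}\label{sec:kan}
In this section we prove Theorem~\ref{spaces}. Let $X$ be a non-unital
Segal space, let $j_{*}X \colon \Dop \to \cS$ be its right Kan
extension, and let $\epsilon \colon j^{*}j_{*}X \to X$ be the
counit. We have
\[ (j_{*}X)_{n} \simeq \lim_{[m] \to [n]} X_{m}, \]
where the limit is over the opposite of
$\Dinj \times_{\simp} \simp_{/[n]}$ and the projection at
$\alpha \colon [m] \to [n]$ is $\epsilon_{m} \circ \alpha^{*}$. In
particular $(j_{*}X)_{0} \simeq \lim X$, which we think of as the
space of coherent idempotents in $X$.

\begin{defn}
  The space of \emph{invertible idempotents} is the subspace
  $\lim X^{\inv} \subseteq \lim X$; it consists of the points
  $e = (e_{k})$ with $e_{k} \in X^{\inv}_{k}$ for all $k$. Let
  $RX \subseteq j_{*}X$ be the simplicial subspace of simplices all of
  whose vertices are invertible idempotents.
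\end{defn}

We will show that $RX$ supplies the degeneracies for $X$, starting in
degree $0$:

\begin{propn}\label{objects}
  If there is an invertible morphism $f \colon x \to y$ in $X$, then
  the fibre of the projection $\lim X^{\inv} \to X_{0}$ at $x$ is
  contractible.
\end{propn}
\begin{proof}
  By Remark~\ref{twoofthree} we can replace $X$ by $X^{\inv}$, and so
  assume that all morphisms are invertible. Let $P$ be the slice of
  $X$ over $y$, that is, the semisimplicial space
  \[ P_{k} := X([k] \star [0]) \times_{X_{0}} \{y\} \]
  of chains $x_{0} \to \cdots \to x_{k} \to y$. Deleting $y$ gives a
  map $P \to X$. By Lemma~\ref{faces} (with $n = 1$ and $k_{1} = 0$),
  this map satisfies the hypothesis of Lemma~\ref{fibres} at every
  point of $\lim X$. Hence the square
  \[
    \begin{tikzcd}
      \lim P \arrow{r} \arrow{d} & P_{0} \arrow{d} \\
      \lim X \arrow{r} & X_{0}
    \end{tikzcd}
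  \]
  is cartesian. Since $f \in P_{0}$ lies over $x$, it suffices to show
  that the top map is an equivalence.

  For $k \geq 1$, the initial vertex and its opposite face give a map
  $P_{k} \to P_{0} \times P_{k-1}$ over $X_{0} \times P_{k-1}$. On the
  fibres at $(x_{0},\, x_{1} \to \cdots \to x_{k} \to y)$ this is the
  map $X(x_{0},x_{1}) \to X(x_{0},y)$ that composes with the edge
  $x_{1} \to y$, so it is an equivalence. By induction, the vertices
  give an equivalence $P_{k} \isoto P_{0}^{k+1}$. This says that $P$
  is the right Kan extension of $P_{0}$ along
  $\{[0]\} \hookrightarrow \Dinjop$, and therefore
  $\lim P \isoto P_{0}$.
\end{proof}

For the higher degrees we use the following form of the limit formula.

\begin{lemma}\label{formula}
  The surjections $\pi_{\bk} \colon [\bk] \to [n]$ that send the block
  $[k_{i}]$ to $i$ induce an equivalence
  \[ (j_{*}X)_{n} \isoto \lim_{\bk \in (\Dinjop)^{n+1}} X([\bk]). \]
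\end{lemma}
\begin{proof}
  We apply Theorem A to the functor
  $\Dinj^{n+1} \to \Dinj \times_{\simp} \simp_{/[n]}$ given by
  $\bk \mapsto \pi_{\bk}$. For $\alpha \colon [m] \to [n]$, a morphism
  $\alpha \to \pi_{\bk}$ is a family of order-preserving injections
  $\alpha^{-1}(i) \to [k_{i}]$. So the comma category under $\alpha$
  is a product of $n+1$ categories. The $i$th factor has an initial
  object if $\alpha^{-1}(i)$ is non-empty, and is $\Dinj$ otherwise.
  In both cases it is weakly contractible.
\end{proof}

\begin{propn}\label{counit}
  If every object of $X$ is the source of an invertible morphism, then
  $\epsilon$ restricts to an equivalence $j^{*}RX \isoto X$.
\end{propn}
\begin{proof}
  On the block $[k_{i}]$ the map $\pi_{\bk}$ factors through the
  vertex $i$. So we have commutative squares, natural in $\bk$,
  \[
    \begin{tikzcd}
      (j_{*}X)_{n} \arrow{r}{\epsilon\, \pi_{\bk}^{*}}
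      \arrow{d}[swap]{\text{vertices}} & X([\bk]) \arrow{d}{p_{\bk}} \\
      (\lim X)^{n+1} \arrow{r} & X_{k_{0}} \times \cdots \times X_{k_{n}}.
    \end{tikzcd}
  \]
  The top maps form a limit cone by Lemma~\ref{formula}. So do the
  bottom maps, because $\lim_{\bk} X_{k_{i}} \simeq \lim X$ by the
  weak contractibility of the other factors of $\Dinj^{n+1}$. By
  Lemma~\ref{faces}, we can apply Lemma~\ref{fibres} at every point of
  the subspace $(\lim X^{\inv})^{n+1}$. For $\bk = ([0],\ldots,[0])$
  it tells us that the square
  \[
    \begin{tikzcd}
      (RX)_{n} \arrow{r}{\epsilon} \arrow{d} & X_{n} \arrow{d} \\
      (\lim X^{\inv})^{n+1} \arrow{r} & X_{0}^{n+1}
    \end{tikzcd}
  \]
  is cartesian. The bottom map is an equivalence by
  Proposition~\ref{objects}, hence so is the top map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spaces}]
  For (i) take $Y = RX$, which is a Segal space since
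  $j^{*}RX \simeq X$.

  For (ii) put $X = j^{*}Z$; identities are invertible, so
  Proposition~\ref{counit} applies to $X$. Given
  $\phi \colon j^{*}Y \to X$, the adjoint map $Y \to j_{*}X$ sends
  $y \in Y_{0}$ to the point of $\lim X$ with components
  $\phi(s_{0}^{k}y)$. All edges of these simplices are
  $\phi(s_{0}y)$. So the adjoint factors through $RX$ exactly when
  $\phi$ takes identities to invertible morphisms.

  In particular, the unit $\eta \colon Z \to j_{*}X$ factors through a
  map $Z \to RX$. After applying $j^{*}$ this is a section of the
  equivalence $j^{*}RX \to X$, so $Z \isoto RX$. Now the map
  \[ \Map(Y,Z) \to \Map(j^{*}Y,X) \simeq \Map(Y,j_{*}X) \]
  is composition with $\eta$. It is therefore an equivalence onto the
  subspace of maps that factor through $RX$, which we have just
  identified.
\end{proof}

\section{Quasi-Units and Higher Segal Objects}\label{sec:qu}
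It remains to deduce Theorem~\ref{main}. We fix an $\infty$-category
$\cC$ with finite limits, and first recall the notion of quasi-unit
from \cite[Definitions 4.7 and 4.10]{Haugseng}.

\begin{defn}
  A \emph{quasi-unit} for $X \in \Catnu(\cC)$ is a lift
  $u \colon X_{0} \to X_{1}$ of the diagonal
  $X_{0} \to X_{0} \times X_{0}$ such that the map
  \[ X_{1} \simeq X_{0} \times_{X_{0}} X_{1}
    \xrightarrow{u \times \id} X_{1} \times_{X_{0}} X_{1} \simeq X_{2}
    \xrightarrow{d_{1}} X_{1} \]
  and its analogue with $\id \times u$ are both homotopic to the
  identity. If one exists, $X$ is called \emph{quasi-unital}. A
  morphism $\phi \colon X \to X'$ is \emph{quasi-unital} if
  $\phi_{1}u \simeq v\phi_{0}$ over $X'_{0} \times X'_{0}$ for some
  quasi-units $u$ of $X$ and $v$ of $X'$. These objects and morphisms
  make up $\Catqu(\cC) \subseteq \Catnu(\cC)$.
\end{defn}

\begin{thm}\label{one}
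  The functor $j^{*} \colon \Cat(\cC) \to \Catnu(\cC)$ is an
  equivalence onto a subcategory, whose objects and morphisms are
  exactly the quasi-unital ones.
\end{thm}
\begin{proof}
  Every object and morphism in the image is quasi-unital, since
  $s_{0}$ is a natural quasi-unit.

  Suppose first that $\cC = \cS$. If $u$ is a quasi-unit for $X$, then
  composing with $u$ on either side is a self-equivalence of $X_{1}$
  over $X_{0} \times X_{0}$. Passing to fibres, we see that each
  $u(x) \colon x \to x$ is invertible, so $X$ is in the image by
  Theorem~\ref{spaces}(i). Next let $\phi \colon j^{*}Y \to j^{*}Z$ be
  quasi-unital, with $\phi_{1}u \simeq v\phi_{0}$. For $y \in Y_{0}$
  the morphism $\phi(u(y)) \simeq v(\phi(y))$ is invertible, and
  \[ \phi(u(y)) \circ \phi(s_{0}y) \simeq \phi(u(y) \circ s_{0}y)
    \simeq \phi(u(y)). \]
  So $\phi(s_{0}y)$ is invertible by Remark~\ref{twoofthree}, and
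  Theorem~\ref{spaces}(ii) completes this case.

  In general we may assume that $\cC$ is small, by enlarging the
  universe. Sending $X$ to $T \mapsto \Map_{\cC}(T,X_{\bullet})$ gives
  the horizontal functors in a commutative square
  \[
    \begin{tikzcd}
      \Cat(\cC) \arrow{r} \arrow{d}[swap]{j^{*}} &
      \Fun(\cC^{\op},\Cat(\cS)) \arrow{d}{j^{*}} \\
      \Catnu(\cC) \arrow{r} & \Fun(\cC^{\op},\Catnu(\cS)).
    \end{tikzcd}
  \]
  Both are fully faithful, with image the objects that are
  representable in each degree, so the square is cartesian. By the
  first case, the right-hand functor is an equivalence onto the
  subcategory $\Fun(\cC^{\op},\Catqu(\cS))$. Hence the left-hand
  functor is an equivalence onto the preimage of this subcategory.

  This preimage contains every quasi-unital $X$, since a quasi-unit
  $u$ induces quasi-units $\Map_{\cC}(T,u)$ that are natural in
  $T$. It contains every quasi-unital morphism $\phi$, since each
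  $\Map_{\cC}(T,\phi)$ is again quasi-unital.
\end{proof}

As in \cite{Haugseng}, the case of general $n$ now follows by
iteration.

\begin{defn}
  Put $\Cat^{0}(\cC) := \cC$ and
  $\Cat^{n}(\cC) := \Cat(\Cat^{n-1}(\cC))$. Define $\Catnu^{n}(\cC)$
  and $\Catqu^{n}(\cC)$ by iterating $\Catnu$ and $\Catqu$ in the same
  way (the proof below shows that the required finite limits
  exist). Every category object is a \emph{$1$-fold Segal object}. For
  $n > 1$, we call $X \in \Cat^{n}(\cC)$ an \emph{$n$-fold Segal
    object} if $X_{0}$ is constant and each $X_{i}$ is an $(n-1)$-fold
  Segal object. These span the full subcategory $\Seg^{n}(\cC)$. The
  same constancy conditions define full subcategories
  $\Segnu^{n}(\cC) \subseteq \Catnu^{n}(\cC)$ and
  $\Segqu^{n}(\cC) \subseteq \Catqu^{n}(\cC)$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{main}]
  Assume inductively that $\Cat^{n-1}(\cC) \to \Catnu^{n-1}(\cC)$ is
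  an equivalence onto the subcategory $\Catqu^{n-1}(\cC)$. Finite
  limits in the source and target are computed degreewise, so
  $\Catqu^{n-1}(\cC)$ has finite limits and its inclusion preserves
  them. Thus $\Catqu^{n}(\cC)$ is defined and is a subcategory of
  $\Catnu^{n}(\cC)$. By Theorem~\ref{one}, the forgetful functor
  factors as
  \[ \Cat(\Cat^{n-1}(\cC)) \isoto \Cat(\Catqu^{n-1}(\cC)) \isoto
    \Catqu(\Catqu^{n-1}(\cC)) \subseteq \Catnu^{n}(\cC), \]
  which gives the first equivalence.

  The powers of $\simp$ and $\Dinj$ are weakly contractible, so a
  presheaf on one of them is constant exactly when all its structure
  maps are equivalences. This can be tested on face maps, because each
  degeneracy is a section of a face map. Forgetting degeneracies
  therefore preserves and detects the constancy conditions, and the
  first equivalence restricts to the second.
\end{proof}

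\begin{remark}
  A Segal space $Y$ is complete when $s_{0} \colon Y_{0} \to Y_{1}^{\inv}$
  is an equivalence, or equivalently when its retraction $d_{1}$
  is. This condition involves only face maps. So Theorem~\ref{main}
  restricts to an equivalence between the complete objects of
  $\Seg^{n}(\cS)$ and $\Segqu^{n}(\cS)$, which is
  \cite[Corollary 4.21]{Haugseng}.
\end{remark}

\begin{remark}
  Harpaz's notion of quasi-unitality asks only that each object have
  an endomorphism acting as an identity up to homotopy, with no
  continuity in the object. It is suggested in
  \cite[Warning 4.22]{Haugseng} that this is strictly weaker than
  having a quasi-unit. However, such endomorphisms are invertible, so
  Theorem~\ref{spaces}(i) shows that the two conditions agree for all
  non-unital Segal spaces. A closely related result in homotopy type
  theory is due to Kraus \cite[Theorem 18]{Kraus}, who shows that the
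  type of choices of an idempotent equivalence at every object is a
  proposition. Proposition~\ref{objects} is a counterpart of this for
  fully coherent idempotents.
\end{remark}

\begin{thebibliography}{Hau21}

\bibitem[Har15]{Harpaz}
Y.~Harpaz, \emph{Quasi-unital $\infty$-categories},
Algebr. Geom. Topol. \textbf{15} (2015), no.~4, 2303--2381.

\bibitem[Hau21]{Haugseng}
R.~Haugseng, \emph{Segal spaces, spans, and semicategories},
Proc. Amer. Math. Soc. \textbf{149} (2021), 961--975.
Numbering refers to arXiv:1901.08264.

\bibitem[Hay85]{Hayashi}
S.~Hayashi, \emph{Adjunction of semifunctors: categorical structures
in nonextensional lambda calculus},
Theoret. Comput. Sci. \textbf{41} (1985), 95--104.

\bibitem[Kra20]{Kraus}
N.~Kraus, \emph{Internal $\infty$-categorical models of dependent type
theory: towards 2LTT eating HoTT} (2020), arXiv:2009.01883.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies,
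vol.~170, Princeton University Press, 2009.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017. Available at
\url{http://math.ias.edu/~lurie/}.

\bibitem[Old26]{Oldervoll}
T.~P.~Oldervoll, \emph{Quasi-unital inner Kan spaces} (2026),
arXiv:2601.11489.

\bibitem[Ste18]{Steimle}
W.~Steimle, \emph{Degeneracies in quasi-categories},
J. Homotopy Relat. Struct. \textbf{13} (2018), no.~4, 703--714.

\bibitem[Tan18]{Tanaka}
H.~L.~Tanaka, \emph{Functors (between $\infty$-categories) that aren't
strictly unital}, J. Homotopy Relat. Struct. \textbf{13} (2018),
no.~2, 273--286.

\end{thebibliography}
\end{document}
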